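# The involution length of symplectic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a field of characteristic not 2. We prove that every element of $\mathrm{Sp}_{4k+2}(F)$, $k\ge2$, is a product of four involutions, as conjectured by de Seguins Pazzis. This completes the determination of the involution length of $\mathrm{Sp}_n(F)$ for all $n\ge 8$ and all fields. We also show that dimension 6 is an exception: the involution length of $\mathrm{Sp}_6(F)$ is five for every formally real field, and for some fields of positive characteristic.

## 1. Introduction

An *involution* is a group element $i$ with $i^2=1$. An element is *$m$-reflectional* if it is a product of $m$ involutions. For even $n\ge4$, let $\ell_n(F)$ be the least $m$ such that every element of $\mathrm{Sp}_n(F)$ is $m$-reflectional.

The corresponding problem for orthogonal and linear groups was solved long ago. Orthogonal transformations are 2-reflectional [Wo, G], and matrices of determinant $\pm1$ are 4-reflectional in $\mathrm{GL}_n(F)$ [GHR]. In characteristic 2, symplectic transformations are 2-reflectional [G]. From now on $\operatorname{char}F\ne2$.

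### Previous results

De la Cruz [C] proved $\ell_n(\mathbb C)\le4$, and Awa and de la Cruz [AC] proved $\ell_4(\mathbb R)\le4$. When $-1$ is a square in $F$, Ellers and Villa [EV] obtained the bound 4 for $4\mid n$ and the bound 6 for the other $n\ge10$. The best general result is the following.

**Theorem 0** (de Seguins Pazzis [S2, Theorem 1.1], [S3, Theorem 1.1]). *If $4\mid n$, then $\ell_n(F)=4$, except that $\ell_4(\mathbb F_3)=5$. If $n\equiv2\pmod 4$ and $n\ge6$, then $\ell_n(F)\le5$.*

In [S2, §1.2] he conjectured that $\ell_{4k+2}(F)=4$ for all $k\ge2$. He also suspected, but could not prove, that
$$J=\begin{pmatrix}0&-I_3\\ I_3&0\end{pmatrix}$$
is not 4-reflectional in $\mathrm{Sp}_6(\mathbb R)$.

### New results

We settle both questions.

**Theorem A.** *For every field $F$ of characteristic not 2, finite or infinite, and every $k\ge2$, we have $\ell_{4k+2}(F)=4$.*

**Theorem B.** *Let $(V,s)$ be a 6-dimensional symplectic space over $F$. If $g\in\mathrm{Sp}(V)$ satisfies $g^2=-1$ and the quadratic form $s(x,gx)$ is anisotropic, then $g$ is not 4-reflectional.*

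*Consequently $\ell_6(F)=5$ if $F$ is formally real, or if $F$ is a rational function field $F_0(t_1,t_2)$ with $-1$ a nonsquare in $F_0$. In $\mathrm{Sp}_6(\mathbb R)$, a whole neighbourhood of $J$ contains no 4-reflectional element.*

Together with Theorem 0, these give the following.

**Corollary.** *Let $n\ge4$ be even. Every element of $\mathrm{Sp}_n(F)$ is 4-reflectional for every field $F$ if and only if $n\ge8$.*

We do not determine $\ell_6(F)$ for every field. In particular, we leave it open for finite fields.

The abstract of [LLY] announces that $\mathrm{Sp}_n(\mathbb R)$ is a product of four symplectic Grassmannians, realized as sets of involution matrices. We make no use of this. Read as a statement about symplectic involutions, it overlaps with the case $F=\mathbb R$ of Theorem A, and by Theorem B it cannot hold for $n=6$.

### Method

We use operators of the same shape as the *boxed sum*, introduced in [S1] to study sums of two square-zero operators. The boxed sum of two bilinear forms is an operator that exchanges two complementary subspaces. In a suitable basis it has the form
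$$X_D=\begin{pmatrix}0&D\\ 1&0\end{pmatrix},\qquad\text{so that}\qquad X_D^2=D\oplus D .$$
The doubling in $X_D^2$ will supply a 2-reflectional element.

In [S1] the two forms are both symmetric or both alternating. Our main new step is to use a form that differs from a symmetric form by an alternating form of rank two. We show that this defect can produce an arbitrary element of $\mathrm{SL}_2(F)$, up to sign and similarity. It therefore absorbs the symplectic plane that is left over in dimension $4k+2$. We combine this with the space-pullback technique of [S2].

Theorem B rests on a polynomial identity for products of three involutions (Lemma 6).

Apart from standard algebra, we use only Theorem 0 and the description of indecomposable symplectic transformations recalled below.

## 2. Preliminaries

Symplectic forms are denoted by $s$. For symplectic transformations, $\cong$ means conjugacy by an isometry and $\perp$ means orthogonal sum. An orthogonal sum of $m$-reflectional elements is $m$-reflectional, and so is the negative of an $m$-reflectional element. Eigenvalues are taken in an algebraic closure.

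### 2.1. Hyperbolic extensions and cells

Give $E\oplus E^*$ the form $s((x,\varphi),(y,\psi))=\psi(x)-\varphi(y)$. For $A\in\mathrm{GL}(E)$ put
$$H(A)(x,\varphi)=(Ax,\varphi\circ A^{-1}).$$
The map $H$ is a homomorphism into the symplectic group, and it respects similarity and direct sums. Multiplying $s$ by a nonzero scalar does not change the isometry class of $H(A)$, because we can rescale $E^*$.

Exchanging $E$ and $E^*$, and using that a matrix is similar to its transpose, gives $H(A)\cong H(A^{-1})$. Moreover
$$\begin{pmatrix}D&0\\0&D^{-1}\end{pmatrix}=\begin{pmatrix}0&D\\D^{-1}&0\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}$$
is a product of two involutions. Hence, for invertible $D$,
$$H(X_D^2)\cong H(D\oplus D^{-1})\quad\text{is 2-reflectional.}\tag{1}$$

Every symplectic transformation is an orthogonal sum of *cells*, each of one of the following two kinds ([Wa]; see [S2, §2.5]):

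- a cyclic transformation;
- an *exceptional cell* $\pm H(Y)$, where $Y$ is a unipotent Jordan block of odd size.

Exceptional cells are 2-reflectional. Indeed, $Y$ is multiplication by $t$ on $F[t,t^{-1}]/(t-1)^m$, and the involution $t\mapsto t^{-1}$ conjugates it to its inverse.

### 2.2. Transversal subspaces

Let $g\in\mathrm{Sp}(V)$. A subspace $W$ is *transversal* for $g$ if it is totally isotropic and the bilinear form
$$S(x,y)=s(x,gy)$$
is nondegenerate on $W$. We call $S$ *the form of $W$*.

In this situation $V=(W\oplus gW)\perp U$ for a unique subspace $U$, and
$$W^\perp=W\oplus U,\qquad g(W^\perp)=gW\oplus U.$$
The *reduction* of $g$ along $W$ is the element $N\in\mathrm{Sp}(U)$ defined by $Nu\equiv gu \pmod{gW}$. Identify $U$ with $W^\perp/W$. Since $U=W^\perp\cap g(W^\perp)$, the reduction can be computed by this rule:

> **(R)** If $v\in W^\perp$, $w\in W$ and $g(v+w)\in W^\perp$, then $N$ sends the class of $v$ to the class of $g(v+w)$.

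We say that $X\in\mathrm{GL}(W)$ is *adapted* to $S$ if $S(Xx,x)=0$ for all $x\in W$.

An invertible operator is *separated* if $\alpha\beta\ne1$ for all its eigenvalues $\alpha,\beta$, equal or not. If $D$ is separated, so are $X_D$ and $X_D^2$.

The next lemma is the space-pullback technique of [S2, §3].

**Lemma 1.** *Let $W$ be transversal for $g$, with form $S$ and reduction $N$, and let $\varepsilon=\pm1$. Suppose that $X$ is adapted to $S$, is separated, and has no eigenvalue in common with $\varepsilon N$. Then there is an involution $i\in\mathrm{Sp}(V)$ with $ig\cong H(X)\perp\varepsilon N$.*

*Proof.* Put $i=\varepsilon$ on $U$, and put $i(x)=gX^{-1}x$ and $i(gx)=Xx$ for $x\in W$. Then $i^2=1$. Since $S(Xy,z)=-S(Xz,y)$ on $W$, for $x,y\in W$ we have
$$s(ix,igy)=-S(Xy,X^{-1}x)=S(x,y)=s(x,gy).$$
So $i$ is symplectic.

The map $ig$ acts as $X$ on $W$, as $\varepsilon N$ on $W^\perp/W$, and as the inverse transpose of $X$ on $V/W^\perp$. These three operators have pairwise coprime characteristic polynomials. Let $V=W\oplus U'\oplus W'$ be the corresponding $ig$-invariant decomposition.

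Generalized eigenspaces for $\alpha$ and $\beta$ are orthogonal unless $\alpha\beta=1$. Hence $W'$ is totally isotropic and $U'=(W\oplus W')^\perp$. So $ig$ is isometric to $H(X)$ on $W\oplus W'$, and to $\varepsilon N$ on $U'$. ∎

We will use the following observation twice. Let $v$ be a cyclic vector of an invertible operator $A$ on a $d$-dimensional space, and put $h=A+A^{-1}$. Then
$$\text{the first $d$ terms of }\ v,\ Av,\ hv,\ Ahv,\ h^2v,\ Ah^2v,\dots\ \text{ form a basis.}\tag{2}$$
Indeed, this sequence is unitriangular with respect to $v,Av,A^{-1}v,A^2v,A^{-2}v,\dots$.

The next lemma is a multiplicative counterpart of the boxed-sum description in [S1, §3.2]. Its idea goes back to Wonenburger [Wo].

**Lemma 2.** *An orthogonal sum of cyclic symplectic transformations has a transversal Lagrangian whose form is symmetric.*

*Proof.* It suffices to treat a cyclic $g$ on a space $V$ of dimension $2m$. Let $v$ be a cyclic vector and put $h=g+g^{-1}$. Every polynomial $p(h)$ is selfadjoint, so $s(v,p(h)v)=0$. It follows that $F[h]v$ is totally isotropic.

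Let $L=\langle v,hv,\dots,h^{m-1}v\rangle$. By (2), $V=L\oplus gL$, so $L$ is a transversal Lagrangian. For $x,y\in L$ we have $S(x,y)-S(y,x)=s(x,hy)=0$. ∎

## 3. Transversal subspaces with a prescribed form

Give $F^2$ the symplectic form $\omega(u,v)=u_1v_2-u_2v_1$. The following lemma realizes a form whose skew part has rank at most two as the form of a transversal subspace. The formula for the reduction is a variant of the classical formula expressing monodromy through a Seifert form.

**Lemma 3.** *Let $B\in\mathrm{GL}(E)$ be separated. Let $T$ be a nondegenerate bilinear form on $E$, and let $a:E\to F^2$ be a linear map such that*
$$T(y,x)-T(x,y)=\omega(ax,ay).\tag{3}$$
*Then $b=H(B)\perp 1_{F^2}$ has a transversal subspace, identified with $E$, whose form $S$ satisfies $S(Bx,y)=T(x,y)$. The reduction of $b$ along it is isometric to the map $N_0$ of $F^2$ given by*
$$N_0u=u+ay,\qquad\text{where $y\in E$ is defined by }\ T(x,y)=\omega(ax,u)\ \text{ for all }x.\tag{4}$$

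*Proof.* Put $c=a(1-B)^{-1}$, so that $c=a+cB$. As $B$ is separated, the operator $\varphi\mapsto\varphi-\varphi(B\cdot,B\cdot)$ on bilinear forms is bijective. Define $\varphi$ by
$$\varphi(x,y)-\varphi(Bx,By)=T(x,y)-\omega(cBx,ay).$$
In $E\oplus E^*\oplus F^2$, put $w_x=(x,\varphi(\cdot,x),cx)$ and $W=\{w_x:x\in E\}$.

*Isotropy.* Let $\nu(x,y)=s(w_x,w_y)=\varphi(x,y)-\varphi(y,x)+\omega(cx,cy)$. By (3),
$$\begin{aligned}\nu(x,y)-\nu(Bx,By)={}&-\omega(ax,ay)-\omega(cBx,ay)-\omega(ax,cBy)\\&-\omega(cBx,cBy)+\omega(cx,cy).\end{aligned}$$
The right side vanishes because $c=a+cB$. Hence $\nu=0$, and $W$ is totally isotropic.

*The form.* We have
$$bw_y-w_{By}=\bigl(0,\ \varphi(B^{-1}\cdot,y)-\varphi(\cdot,By),\ ay\bigr).\tag{5}$$
Pairing with $w_{Bx}$ gives
$$s(w_{Bx},bw_y)=\varphi(x,y)-\varphi(Bx,By)+\omega(cBx,ay)=T(x,y).$$
So $W$ is transversal and has the stated form.

*The reduction.* The vectors of $W^\perp$ with zero $E$-component are exactly the vectors
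$$\hat u=(0,-\omega(c\,\cdot,u),u),\qquad u\in F^2.$$
The map $u\mapsto\hat u$ induces an isometry $F^2\to W^\perp/W$. We compute
$$s(w_{Bx},b\hat u)=-\omega(cx,u)+\omega(cBx,u)=-\omega(ax,u).$$
So, with $y$ as in (4), we have $b(\hat u+w_y)\in W^\perp$. By (5), the vector $b(\hat u+w_y)-w_{By}$ has zero $E$-component and last component $u+ay$. Rule (R) now gives (4). ∎

## 4. Absorbing a symplectic plane

Let $k\ge2$. Call $D\in\mathrm{GL}_k(F)$ *good* if it is separated and one of the following holds:

- **(a)** $F$ is infinite and $D=\operatorname{diag}(d_1,\dots,d_k)$ with $d_1\ne\pm d_2$;
- **(b)** $F$ is finite, $k=2$, the characteristic polynomial of $D$ is irreducible, and $\operatorname{tr}D\ne0$;
- **(c)** $F$ is finite, $k\ge3$, and the characteristic polynomial of $D$ is irreducible.

**Proposition 4.** *Let $D$ be good, and let $N\in\mathrm{SL}_2(F)$ have no eigenvalue in common with $X_D$. Then $H(X_D)\perp N$ is 3-reflectional.*

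*Proof.* Choose $\varepsilon=\pm1$ so that either $\varepsilon N=1$, or $\varepsilon N$ is nonscalar with trace $\tau\ne2$.

Put $R=F^k$, $E=R\oplus R$ and $X=X_D$, so that $X(x_1,x_2)=(Dx_2,x_1)$. For a nondegenerate symmetric form $G$ on $R$, define
$$T(x,y)=G(Dx_2,y_2)-G(x_1,y_1).$$
This form on $E$ is nondegenerate, and the symmetry of $G$ gives
$$T(x,Xx)=0\quad\text{for all }x.\tag{6}$$
We do not require $D$ to be selfadjoint for $G$. We will choose $G$ and $a$ so that (3) holds and the map $N_0$ of (4) is similar to $\varepsilon N$.

**Step 1: a family of forms.** Write $R=R_0\oplus R_1$, where $R_0=F[\theta]$ is an algebra on which $D$ acts as multiplication by $\theta$:

- In case (a), $R_0=F\times F$, $\theta=(d_1,d_2)$ and $R_1=F^{k-2}$.
- In cases (b) and (c), $R_0$ is a field of degree $k$ over $F$ and $R_1=0$.

We take $G$ to be the orthogonal sum of a form $G_0$ on $R_0$ and the standard dot product on $R_1$. Let $\lambda:R_0\to F$ be a linear form such that $(\xi,\eta)\mapsto\lambda(\xi\eta)$ is nondegenerate. When $R_0$ is a field, this just means $\lambda\ne0$.

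If $\varepsilon N=1$, take $G_0(\xi,\eta)=\lambda(\xi\eta)$ and $a=0$. Then $T$ is symmetric and $N_0=1$, and we go directly to Step 3.

Otherwise put $m_j=\lambda(\theta^j)$ and $\mu=1+m_0$, and suppose that $\mu\ne0$. Take
$$G_0(\xi,\eta)=\lambda(\xi\eta)+\lambda(\xi)\lambda(\eta).$$
This form is nondegenerate, because $\eta\mapsto\eta+\lambda(\eta)1$ has determinant $\mu$. Put $ax=(\lambda(\xi),\lambda(\theta\xi))$, where $\xi$ is the $R_0$-component of $x_2$. Then (3) holds, since
$$G_0(\theta\eta,\xi)-G_0(\theta\xi,\eta)=\lambda(\xi)\lambda(\theta\eta)-\lambda(\theta\xi)\lambda(\eta).$$

The vector $y$ in (4) is $(0,\eta)$, where $\eta\in R_0$ satisfies $G_0(\theta\xi,\eta)=\lambda(\xi)u_2-\lambda(\theta\xi)u_1$ for all $\xi$. Equivalently,
$$\eta+\lambda(\eta)1=u_2\theta^{-1}-u_1 1.$$
Applying $\lambda$ and $\lambda(\theta\,\cdot)$ to this equation gives
$$\mu\lambda(\eta)=m_{-1}u_2-m_0u_1,\qquad \lambda(\theta\eta)=m_0u_2-m_1\bigl(u_1+\lambda(\eta)\bigr).$$
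Therefore
$$N_0=\frac1\mu\begin{pmatrix}1&m_{-1}\\-m_1&\mu^2-m_1m_{-1}\end{pmatrix},\qquad \operatorname{tr}N_0=2+\frac{m_0^2-m_1m_{-1}}{1+m_0}.\tag{7}$$

**Step 2: prescribing the trace.** We need $\lambda$ as above, with $\mu\neq0$, such that
$$m_0^2-m_1m_{-1}=(\tau-2)(1+m_0).\tag{8}$$

*Case (a).* Write $\lambda(\xi_1,\xi_2)=\alpha\xi_1+\beta\xi_2$. Then (8) becomes
$$\alpha\beta=\kappa(1+\alpha+\beta),\qquad\text{where }\ \kappa=\frac{(2-\tau)d_1d_2}{(d_1-d_2)^2}\ne0.$$
Choose $\alpha\notin\{0,-1,\kappa\}$ and put $\beta=\kappa(1+\alpha)/(\alpha-\kappa)$. Then $\alpha\beta\ne0$. So $\lambda(\xi\eta)$ is nondegenerate, and $\mu=\alpha\beta/\kappa\ne0$.

*Case (b).* Let $p=\operatorname{tr}D$ and $\delta=\det D$. The values $m_0,m_1$ can be chosen freely, and $m_1+\delta m_{-1}=pm_0$. So the left side of (8) is the anisotropic binary quadratic form
$$\delta^{-1}(m_1^2-pm_0m_1+\delta m_0^2).$$
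A nondegenerate binary form over a finite field takes every value. By completing the square, we see that (8) has a solution $(m_0,m_1)$. It is not $(0,0)$, because $\tau\ne2$. Thus $\lambda\ne0$ and the left side of (8) is nonzero, so $\mu\ne0$.

*Case (c).* The elements $\theta^{-1},1,\theta$ are linearly independent. Choose $\lambda$ with $m_0=0$, $m_1=1$ and $m_{-1}=2-\tau$.

In each case $N_0$ is nonscalar. Otherwise $N_0=-1$, as $\tau\ne2$, and (7) gives $m_1=m_{-1}=0$ and $m_0=-2$. This is false in case (c). In cases (a) and (b), let $p$ and $\delta$ be the trace and determinant of $\theta$ on $R_0$. The relation $m_1+\delta m_{-1}=pm_0$ would force $p=0$, contrary to the definition of a good matrix.

Nonscalar $2\times2$ matrices with the same trace and determinant are similar. So $N_0$ is similar to $\varepsilon N$.

**Step 3: conclusion.** Apply Lemma 3 with $B=X^2$. By (1), $b=H(X^2)\perp1$ is 2-reflectional. By (6),
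$$S(Xx,x)=T(X^{-1}x,x)=0,$$
so $X$ is adapted to $S$. Lemma 1 gives an involution $i$ with $ib\cong H(X)\perp\varepsilon N_0$. This element is therefore 3-reflectional.

Finally, $\varepsilon N_0$ and $N$ are conjugate in $\mathrm{GL}_2(F)$. They become isometric once the form on the first plane is multiplied by a suitable nonzero scalar. Multiply the whole symplectic form of $H(X)\perp\varepsilon N_0$ by that scalar. This changes neither the symplectic group nor the isometry class of $H(X)$. Hence $H(X)\perp N$ is 3-reflectional. ∎

**Corollary 5.** *Let $g\in\mathrm{Sp}_{4k+2}(F)$ have a transversal subspace of dimension $2k$, with form $S$ and reduction $N$. Suppose that some $X$ adapted to $S$ is similar to $X_D$ with $D$ good. If $F$ is infinite, suppose also that $X$ and $N$ have no common eigenvalue. Then $g$ is 4-reflectional.*

*Proof.* If $F$ is finite, the eigenvalue condition is automatic. Indeed, an eigenvalue $\alpha$ of $X$ lies outside $F$, since $\alpha^2$ does. If $\alpha$ were an eigenvalue of $N\in\mathrm{SL}_2(F)$, then $\alpha^{-1}$ would be a Galois conjugate of $\alpha$, and so an eigenvalue of $X$. But $X$ is separated.

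By Lemma 1, $ig\cong H(X_D)\perp N$ for some involution $i$. Now apply Proposition 4. ∎

## 5. Proof of Theorem A

### 5.1. Good matrices over finite fields

Let $F=\mathbb F_q$ and $K=\mathbb F_{q^k}$, and let $\gamma$ generate $K^\times$. We regard $\theta\in K^\times$ as an $F$-linear operator on $K$. Then $X_\theta$ is adapted to the nondegenerate symmetric form
$$S_\theta(x,y)=\operatorname{Tr}_{K/F}(\theta x_2y_2-x_1y_1)$$
on $K\oplus K$. The determinant of $S_\theta$ is $(-1)^k\operatorname{Norm}_{K/F}(\theta)$ modulo squares.

Nondegenerate symmetric forms over $F$ are classified by dimension and determinant modulo squares, and the norm of $\gamma$ is a nonsquare. This has two consequences:

- every such form of dimension $2k$ is isometric to $S_\gamma$ or to $S_{\gamma^2}$;
- every such form of dimension $2k+1$ has a subform isometric to $S_\gamma$.

If $e\geq 1$ and $e(1+q^{k-1})<q^k-1$, then $\gamma^e$ has degree $k$ and is separated. Indeed, $q^k-1$ then divides neither $e(q^j-1)$ for $0<j<k$ nor $e(q^j+1)$ for $0\le j<k$. The inequality holds for $e=1$, $k\ge2$, and for $e=2$, $k\ge3$.

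When $k=2$, the trace of $\gamma$ is nonzero, since otherwise $\gamma^{2(q-1)}=1$. Thus **$\gamma$ is good for $k\ge2$, and $\gamma^2$ is good for $k\ge3$.**

Now let $F$ be arbitrary and let $g\in\mathrm{Sp}_{4k+2}(F)$ with $k\ge2$. Fix a decomposition of $g$ into cells.

### 5.2. No cell is exceptional

By Lemma 2, there is a transversal Lagrangian $L$, of dimension $2k+1$, whose form $S$ is symmetric. Every subspace of $L$ on which $S$ is nondegenerate is transversal.

If $F$ is finite, choose $W\subset L$ with $S|_W$ isometric to $S_\gamma$, and apply Corollary 5.

If $F$ is infinite, choose an $S$-orthogonal basis $e_0,\dots,e_{2k}$ of $L$ and put $\sigma_j=S(e_j,e_j)$. Let $W=\langle e_1,\dots,e_{2k}\rangle$, with reduction $N$. For $c_1,\dots,c_k\in F^\times$, define
$$Xe_{2j-1}=c_j\sigma_{2j-1}e_{2j},\qquad Xe_{2j}=-c_j\sigma_{2j}e_{2j-1}.$$
Then $X$ is adapted to $S|_W$. It is similar to $X_D$, where $D=\operatorname{diag}(d_1,\dots,d_k)$ and $d_j=-c_j^2\sigma_{2j-1}\sigma_{2j}$.

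Choose the $c_j$ successively, each time avoiding finitely many values, so that $D$ is good and no $d_j$ is the square of an eigenvalue of $N$. Corollary 5 applies.

### 5.3. Some cell is exceptional

Choose an exceptional cell of least dimension. Replacing $g$ by $-g$ if necessary, write $g=g'\perp H(Y)$, where $Y$ is a unipotent Jordan block on a space $E$ of dimension $2r+1$.

The element $H(Y)$ is 2-reflectional, and $g'$ acts on a space of dimension $4(k-r)$. By Theorem 0 we are done, unless $F=\mathbb F_3$ and $r=k-1$.

Assume we are in that case. Then $g'$ has dimension 4 and $H(Y)$ has dimension at least 6, so $g'$ has no exceptional cell, by minimality. By Lemma 2, $g'$ has a transversal plane $L'$ with symmetric form $S'$. Let $v$ be a cyclic vector of $Y$.

**Suppose $k\ge3$.** Put $h=Y+Y^{-1}$ and
$$E_1=\langle v,hv,\dots,h^{r-1}v\rangle,\qquad E_2=\langle v,hv,\dots,h^rv\rangle.$$
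By (2), $E=E_2\oplus YE_1$. Let $E_2^\circ\subset E^*$ be the annihilator of $E_2$. The space $W''=E_1\oplus E_2^\circ$ is totally isotropic of dimension $2r$.

The form $S(x,y)=s(x,H(Y)y)$ vanishes on each of the two summands of $W''$. For $y\in E_1$ and $\psi\in E_2^\circ$, we have $\psi(hy)=0$, and so
$$S(y,\psi)=\psi(Y^{-1}y)=-\psi(Yy)=S(\psi,y).$$
This pairing is perfect because $E=E_2\oplus YE_1$.

Thus $L'\oplus W''$ is a transversal subspace for $g$ of dimension $2k$, and its form is symmetric. That form is isometric to $S_\gamma$ or $S_{\gamma^2}$, so Corollary 5 applies.

**Suppose $k=2$.** Then $Y^{-1}v,v,Yv$ is a basis of $E$. For $\varphi,\psi\in E^*$ with $\psi\ne0$ and $\psi(v)=0$, the vectors $(v,\varphi)$ and $(0,\psi)$ span a totally isotropic plane $W''$. On it, the form $s(x,H(Y)y)$ has Gram matrix
$$S''=\begin{pmatrix}\varphi(Y^{-1}v)-\varphi(Yv)&\psi(Y^{-1}v)\\-\psi(Yv)&0\end{pmatrix}.$$
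So $S''$ can be any invertible matrix whose lower right entry is zero.

Choose a basis of $L'$ in which the Gram matrix $S'$ is diagonal, and arrange that
$$-S''S'=D:=\begin{pmatrix}1&1\\1&0\end{pmatrix}.$$
The characteristic polynomial $t^2-t-1$ of $D$ is irreducible over $\mathbb F_3$. Its roots have sum $1$ and product $-1$, so $D$ is good.

The space $L'\oplus W''$ is transversal for $g$, with Gram matrix $S=S'\oplus S''$. Put
$$X=\begin{pmatrix}0&I_2\\-I_2&0\end{pmatrix}S=\begin{pmatrix}0&S''\\-S'&0\end{pmatrix}.$$
The matrix $SX^{-1}$ is alternating, so $X$ is adapted to $S$. Conjugation by $I_2\oplus(-S')$ shows that $X$ is similar to $X_D$. Corollary 5 applies.

This proves $\ell_{4k+2}(F)\le4$.

### 5.4. The lower bound

Elements that are not 3-reflectional are given in [S2, §7.1]. For completeness, here is a short argument valid over every field of characteristic not 2.

Symplectic involutions are selfadjoint. If $f=i_1i_2$ is a product of two of them, then $\ker(f-1)=\ker(i_1-i_2)$ is the radical of the alternating form $s(x,(i_1-i_2)y)$. It therefore has even dimension.

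Let $g(x)=x+s(v,x)v$ with $v\ne0$, and suppose that $ig$ is 2-reflectional for some involution $i$. Replacing $i$ by $-i$ if necessary, we may assume that $v\notin\operatorname{im}(1-i)=\ker(1-i)^\perp$. Then
$$\ker(ig-1)=\ker(g-i)=\ker(1-i)\cap v^\perp$$
is a hyperplane in the even-dimensional space $\ker(1-i)$. This is a contradiction, so $g$ is not 3-reflectional. Theorem A follows. ∎

## 6. Proof of Theorem B

Let $\dim V=6$. For $f\in\mathrm{Sp}(V)$ with eigenvalues $\alpha_1^{\pm1},\alpha_2^{\pm1},\alpha_3^{\pm1}$, put $z_j=\alpha_j+\alpha_j^{-1}$ and
$$\Phi_\pm(f)=z_1^2+z_2^2+z_3^2\pm z_1z_2z_3-4=e_1^2-2e_2\pm e_3-4,$$
where the $e_j$ are the elementary symmetric functions of the $z_j$.

The characteristic polynomial satisfies $t^{-3}\chi_f(t)=\prod_j(t+t^{-1}-z_j)$. So the $e_j$ are affine functions of the coefficients of $\chi_f$, with $e_1=\operatorname{tr}f$. In particular, $\Phi_\pm$ are polynomial functions of $f$.

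We have $\Phi_\pm(-f)=\Phi_\mp(f)$. Direct expansion (Fricke's identity for diagonal matrices) shows that $\Phi_+(f)=0$ whenever $\alpha_1\alpha_2\alpha_3=-1$.

For a nondegenerate plane $P$, let $\pi$ be the orthogonal projection onto $P$, and call $\rho=1-2\pi$ a *plane reflection*. Every involution of $\mathrm{Sp}(V)$ is $\pm1$ or $\pm\rho$ for some plane reflection $\rho$.

**Lemma 6.** *If $f\in\mathrm{Sp}_6(F)$ is 3-reflectional, then $\Phi_+(f)\Phi_-(f)=0$.*

*Proof.* We may assume that $F$ is algebraically closed. Reflections in three mutually orthogonal planes satisfy $1=-\rho\rho'\rho''$ and $\rho=-\rho'\rho''$. So, up to sign, $f$ is a product of exactly three plane reflections. It suffices to prove that $\Phi_+(\rho_1\rho_2\rho_3)=0$ for all triples $(P_1,P_2,P_3)$ of nondegenerate planes.

These triples form an irreducible variety. Consider the two conditions:

- $V=P_1\oplus P_2\oplus P_3$;
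- all the maps $\pi_i:P_j\to P_i$ are bijective.

Both are Zariski open. The first holds for orthogonal planes and the second for equal planes. By density, we may assume that both hold.

A selfadjoint operator on a symplectic plane is scalar. Hence $\pi_i\pi_j\pi_i$ acts on $P_i$ as a nonzero scalar.

Choose an eigenline $L_1\subset P_1$ of $\pi_1\pi_3\pi_2|_{P_1}$, and put $L_2=\pi_2L_1$ and $L_3=\pi_3L_2$. Then $\pi_1L_3=L_1$. The preceding paragraph gives $\pi_1L_2=L_1$, $\pi_2L_3=L_2$ and $\pi_3L_1=L_3$. Thus $\pi_iL_j=L_i$ for all $i,j$.

It follows that $M=L_1\oplus L_2\oplus L_3$ is stable under each $\rho_i$, and that $\det(\rho_i|_M)=-1$. Also $s(L_i,L_j)=s(L_i,\pi_iL_j)=0$, so $M$ is a Lagrangian. We may therefore take $\alpha_1,\alpha_2,\alpha_3$ to be the eigenvalues of $\rho_1\rho_2\rho_3$ on $M$. Their product is $-1$, so $\Phi_+(\rho_1\rho_2\rho_3)=0$. ∎

**The obstruction.** Suppose that $g^2=-1$. The form $Q(x,y)=s(x,gy)$ is symmetric and $g$-invariant, and $Q(x,gx)=0$ for all $x$. Assume that $Q$ is anisotropic.

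By Lemma 6, it suffices to show that $\Phi_\pm(ig)\ne0$ for every involution $i$. Since $\Phi_\pm(g)=-4$, and since changing the sign of $i$ exchanges $\Phi_+$ and $\Phi_-$, we need only consider a plane reflection $i=\rho=1-2\pi$.

Let $x,y$ be a basis of its plane $P$ with $s(x,y)=1$, and put $Z=\pi g|_P$. Since $s(u,Zv)=Q(u,v)$ on $P$, we have
$$\operatorname{tr}Z=0,\qquad \det Z=\Delta:=Q(x,x)Q(y,y)-Q(x,y)^2.$$
Using $g(t-g)^{-1}=(tg-1)/(t^2+1)$, we obtain
$$\begin{aligned}\chi_{\rho g}(t)&=\det(t-g)\,\det\bigl(1+2\pi g(t-g)^{-1}\bigr)\\&=(t^2+1)\,\det\nolimits_P(t^2-1+2tZ)\\&=(t^2+1)\bigl((t^2-1)^2+4\Delta t^2\bigr).\end{aligned}$$
So $z_1=0$, $z_3=-z_2$ and $z_2^2=4-4\Delta$. Hence
$$\Phi_\pm(\rho g)=4-8\Delta.\tag{9}$$

Put $a=Q(x,x)\ne0$ and $y'=y-a^{-1}\bigl(Q(x,y)x+gx\bigr)$. As $Q(gx,y)=1$, the vector $y'$ is $Q$-orthogonal to $x$ and $gx$, and $Q(y',y')=(\Delta-1)/a$. The vectors $x,y',gy'$ are then pairwise $Q$-orthogonal.

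The vector $w=x+a(y'+gy')$ is nonzero, because $Q(w,x)=a$. It satisfies
$$Q(w,w)=a+2a(\Delta-1)=a(2\Delta-1).$$
Anisotropy gives $2\Delta\ne1$, so (9) is nonzero. Thus $g$ is not 4-reflectional.

**The fields.** For $a_1,a_2,a_3\in F^\times$, let $g$ be the orthogonal sum of the three matrices $\begin{pmatrix}0&-a_j^{-1}\\a_j&0\end{pmatrix}$. Then $g^2=-1$, and $Q$ is equivalent to $\sum_j a_j(u_j^2+v_j^2)$.

If $F$ is formally real, this form is anisotropic for $a_1=a_2=a_3=1$, and $g$ is then $J$.

If $F=F_0(t_1,t_2)$ with $-1$ a nonsquare in $F_0$, take $(a_1,a_2,a_3)=(1,t_1,t_2)$. For polynomials $u,v$ not both zero, $u^2+v^2$ is nonzero and its lexicographically leading monomial has even exponents. So the leading monomials of the three summands cannot cancel, and the form is anisotropic.

In both cases $\ell_6(F)\ge5$, and Theorem 0 gives equality.

**The neighbourhood of $J$.** Let $F=\mathbb R$, and let $x,y$ be any basis of a nondegenerate plane, with $\sigma=s(x,y)$. The projection onto this plane is
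$$\pi(v)=\sigma^{-1}\bigl(s(v,y)x+s(x,v)y\bigr),$$
which has rank two. So for $g\in\mathrm{Sp}_6(\mathbb R)$, the coefficients of $\chi_{\rho g}$ are polynomials in $g,x,y,\sigma^{-1}$ of degree at most two in $\sigma^{-1}$. The trace has degree at most one in $\sigma^{-1}$. Hence $\sigma^2\Phi_\pm(\rho g)$ extends to a polynomial function $\Psi_\pm(g,x,y)$.

For $g=J$, the form $Q$ is the Euclidean inner product. By (9),
$$\Psi_\pm(J,x,y)=4s(x,y)^2-8\bigl(Q(x,x)Q(y,y)-Q(x,y)^2\bigr).$$
This is at most $-4$ on the compact set of orthonormal pairs $(x,y)$. So for all $g$ close enough to $J$, both $\Psi_\pm(g,\cdot,\cdot)$ are negative on that set, and also $\Phi_\pm(g)<0$.

Every plane has an orthonormal basis. Hence, for such $g$, we have $\Phi_\pm(ig)\neq0$ for every involution $i$. By Lemma 6, $g$ is not 4-reflectional. ∎
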